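\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[titletoc,title]{appendix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{A Dimension-Free Error Bound for the W-Graph Formula\\ for Eigenvalues of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
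Gan and Cameron showed that the $m$th relaxation rate of a Markov chain with exponentially small transition rates is asymptotic to the ratio of the products of rates over the optimal W-graphs with $m$ and $m+1$ sinks. Their theorem concerns a fixed network in the zero-temperature limit and requires all optimal W-graphs to be unique. We replace it by an inequality valid for every finite chain with one closed class, reversible or not, with arbitrary rates. Let $e^{-H}$ be the product of the shares that the two W-graphs hold in the total weights of W-graphs with $m$ and $m+1$ sinks. We prove that the logarithmic error of the formula is at most $H+19$. If $H\le 1/6$, the eigenvalue is real and simple, and the error is at most $H$. Neither bound involves the number of states. The second bound is optimal, and the first is optimal up to the additive constant. We also find the best constants relating the moduli of the eigenvalues to sums over all W-graphs.
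\end{abstract}

\section{Introduction}

Systems that rest for long periods and change state through rare events are commonly modeled by continuous-time Markov chains whose generator $L$ has off-diagonal entries
\begin{equation}\label{rates}
L_{ij}=\kappa_{ij}\exp(-U_{ij}/\varepsilon).
\end{equation}
Here $\kappa_{ij}>0$, $U_{ij}\in(0,\infty]$, and $\varepsilon>0$ plays the role of temperature. The relaxation of such a chain is governed by the real parts $\lambda_1\le\dots\le\lambda_{n-1}$ of the nonzero eigenvalues of $-L$. As $\varepsilon\to0$, these numbers can be read off from certain optimal spanning forests, called optimal W-graphs, which graph algorithms find efficiently.

In applications, $\varepsilon$ is a given positive number, the network may have over $10^5$ states \cite{CG}, and competing W-graphs may have equal or nearly equal weights. A limit theorem for a fixed generic network does not say how accurate the W-graph formula is in this situation. Our goal is to determine its accuracy without passing to a limit, without a genericity assumption, and uniformly in the size of the network.

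\subsection{Background}

Wentzell \cite{W} expressed the exponential order of $\lambda_m$ through the optimal W-graphs $g_m^*$ and $g_{m+1}^*$ with $m$ and $m+1$ sinks. Gan and Cameron \cite{CG,GC} obtained the pre-factor as well. If all optimal W-graphs are unique, then
\begin{equation}\label{formula}
\lambda_m=\frac{\Pi(g_m^*)}{\Pi(g_{m+1}^*)}\,(1+o(1)),
\end{equation}
where $\Pi(g)$ is the product of the rates along the arcs of $g$. Their approach is developed further in \cite{Gan}. For reversible chains, sharp estimates of small eigenvalues come from potential theory \cite{BEGK}. Hierarchies of reduced chains for irreversible, possibly degenerate networks were constructed in \cite{BL,LX}, and first-order asymptotics of eigenvalues via Newton polygons are treated in \cite{ABG}. The last three works take a limit on a fixed state space.

Some non-asymptotic information can be assembled from classical results. The total weights of the W-graphs with $1,\dots,n$ sinks are the coefficients of the characteristic polynomial, and Holtz \cite{Holtz} proved that they are log-concave. Ostrowski's bounds \cite{Ost} then place the $m$th smallest modulus of a nonzero eigenvalue within factors of about $m/\log2$ and $(n-m)/\log 2$ of a ratio of consecutive coefficients. Passing from moduli to real parts by the Dmitriev--Dynkin theorem \cite{DD} costs another factor of order $n$. This route determines $\lambda_m$ only up to a power of $n$. Hutchinson's theorem \cite{Hut} gives real zeros when all the ratios are well separated. We will use a local variant of it, together with the determinantal structure of the sinks of a random W-graph, found by Avena and Gaudilli\`ere \cite{AG}.

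\subsection{Summary of main results}

Define the \emph{defect} $H(g)\ge0$ of a W-graph $g$ so that $g$ carries the fraction $e^{-H(g)}$ of the total weight of W-graphs with the same number of sinks. Our main result, Theorem \ref{main}, states that for any W-graphs $g$ and $g'$ with $m$ and $m+1$ sinks,
\[
\Big|\log\lambda_m-\log\frac{\Pi(g)}{\Pi(g')}\Big|\le H(g)+H(g')+19 .
\]
The constant $19$ can be deleted when both defects are at most $1/6$. This contains both Wentzell's theorem and Eq.~\eqref{formula}, extends them to networks of unbounded size, and replaces $o(1)$ by an error term that cannot be improved. We do not know whether the constant can be deleted for all values of the defects.

In the reversible case the inequality follows from eigenvalue interlacing (Remark \ref{rev}). The difficulty lies in the irreversible case, where interlacing fails and $\lambda_m$ can be much smaller than the modulus of the corresponding eigenvalue. We replace interlacing by trace inequalities for the resolvent, and we bound imaginary parts in terms of the defects instead of $n$. For networks in which all defects are large, Theorem \ref{sums} replaces Ostrowski's factors by the optimal ones, $m$ and $n-m$.

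The results are stated in Section \ref{sec:results}. Section \ref{sec:sym} deals with non-unique optimal W-graphs, Section \ref{sec:ex} gives examples showing sharpness, and Section \ref{sec:concl} concludes. The theorems are proved in the appendices.

\section{W-graphs and estimates for eigenvalues}\label{sec:results}

\subsection{Continuous-time Markov chains}

Let $L$ be a generator on a set $\cS$, that is, a matrix with nonnegative off-diagonal entries and zero row sums. There is an arc $i\to j$ whenever $L_{ij}>0$. The rates need not have the form \eqref{rates} unless we say so. We keep only the two standing assumptions of \cite{GC}.

\begin{assumption}\label{A1}
The set $\cS$ has $n$ elements, $2\le n<\infty$, and the chain has exactly one closed communicating class.
\end{assumption}

Zero is then a simple eigenvalue of $-L$, and the other eigenvalues $z_1,\dots,z_{n-1}$ have positive real parts $\lambda_j=\re z_j$. We number them so that $\lambda_1\le\dots\le\lambda_{n-1}$. Their moduli, sorted separately, are denoted by $\sigma_1\le\dots\le\sigma_{n-1}$. Clearly $\lambda_m\le\sigma_m$.

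\subsection{W-graphs and their defects}

\begin{definition}{\bf (W-graph)}
A W-graph with sink set $R\subseteq\cS$ is a set of arcs without cycles in which every vertex outside $R$ has one outgoing arc and the vertices of $R$ have none. Its weight is $\Pi(g)=\prod_{(i\to j)\in g}L_{ij}$. The set of W-graphs with $m$ sinks is denoted by $\cG(m)$.
\end{definition}

Let $F(R)$ be the total weight of the W-graphs with sink set $R$, and put
\[
F_m=\sum_{|R|=m}F(R)=\sum_{g\in\cG(m)}\Pi(g),\qquad r_m=\frac{F_m}{F_{m+1}} .
\]
Under Assumption \ref{A1}, $F_m>0$ for $1\le m\le n$. Write $M_\alpha$ for the principal submatrix of $M$ indexed by $\alpha$. The matrix-tree theorem \cite{Ch}, valid for any generator, gives
\begin{equation}\label{mtt}
F(R)=\det(-L)_{\cS\setminus R},\qquad \det(sI-L)=\sum_{m=1}^nF_ms^m .
\end{equation}

\begin{definition}{\bf (Defect)}
The defects of a W-graph $g\in\cG(m)$ and of a set $R$ with $|R|=m$ and $F(R)>0$ are
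\[
H(g)=\log\frac{F_m}{\Pi(g)},\qquad h(R)=\log\frac{F_m}{F(R)} .
\]
\end{definition}

For rates of the form \eqref{rates}, a graph $g^*_m\in\cG(m)$ is \emph{optimal} if it minimizes $\sum_{(i\to j)\in g}U_{ij}$. We denote the minimum by $V_m$ and put $\Delta_m=V_m-V_{m+1}$.

\subsection{Estimates for eigenvalues}

The result that we improve is the following.

\begin{theorem}[Gan and Cameron \cite{GC}]\label{GCthm}
Suppose that Assumption \ref{A1} holds, the rates have the form \eqref{rates}, and each of $g_1^*,\dots,g_n^*$ is unique. Then the eigenvalues are real for small $\varepsilon$, and Eq.~\eqref{formula} holds as $\varepsilon\to0$ for $1\le m\le n-1$.
\end{theorem}

\begin{theorem}\label{main}
Let $L$ be any generator satisfying Assumption \ref{A1}. Let $1\le m\le n-1$, $g\in\cG(m)$, and $g'\in\cG(m+1)$.
\begin{enumerate}[(i)]
\item If $H(g)\le1/6$ and $H(g')\le1/6$, then the eigenvalue $z_m$ is real and simple, and
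\begin{equation}\label{sharp}
\Big|\log\lambda_m-\log\frac{\Pi(g)}{\Pi(g')}\Big|\le H(g)+H(g').
\end{equation}
\item In all cases,
\[
\Big|\log\lambda_m-\log\frac{\Pi(g)}{\Pi(g')}\Big|\le H(g)+H(g')+19 .
\]
\end{enumerate}
\end{theorem}

To recover Theorem \ref{GCthm}, suppose only that $g_m^*$ and $g_{m+1}^*$ are unique. If the sum of exponents of every competitor exceeds the optimal one by at least $\gamma>0$, then both defects are $O(e^{-\gamma/\varepsilon})$, and so is the relative error in \eqref{formula}. More generally, Eq.~\eqref{formula} holds along every sequence of chains for which the two defects tend to zero, however $n$ and $m$ grow. Wentzell's theorem follows from (ii), because the defect of a W-graph of maximal weight is at most $n\log n$.

We will prove a stronger statement in which only the sinks matter. It is useful when the deepest wells of a network are clearly distinguished but many different paths lead to them.

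\begin{theorem}\label{sinks}
Let Assumption \ref{A1} hold, and let $|R|=m$, $|R'|=m+1$, and $F(R),F(R')>0$. Then
\begin{equation}\label{sinkbound}
-2h(R)-19\le\log\frac{\lambda_m}{r_m}\le2h(R')+8 .
\end{equation}
If $h(R)\le1/6$ and $h(R')\le1/6$, then $z_m$ is real and simple, and \eqref{sinkbound} holds with $0$ in place of $19$ and $8$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ and $R'$ be the sink sets of $g$ and $g'$. Then $h(R)\le H(g)$, $h(R')\le H(g')$, and
\[
\log r_m=\log\frac{\Pi(g)}{\Pi(g')}+H(g)-H(g').
\]
Both assertions now follow from Theorem \ref{sinks}.
\end{proof}

When no sink set has a small defect, the following complement applies.

\begin{theorem}\label{sums}
Under Assumption \ref{A1}, for $1\le m\le n-1$,
\[
\Big(\sum_{j=m}^{n-1}\frac1{\sigma_j}\Big)^{-1}\le r_m\le\sum_{j=1}^m\sigma_j .
\]
In particular, $r_m/m\le\sigma_m\le(n-m)r_m$. Both constants are optimal for all $m$ and $n$.
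\end{theorem}

The case $\sigma_1\ge r_1$ is due to Seneta \cite{Sen}. Theorems \ref{sinks} and \ref{sums} are proved in Appendices \ref{appB} and \ref{appC}.

\section{The case with symmetry}\label{sec:sym}

Let the rates have the form \eqref{rates}, and allow several optimal W-graphs with the same number of sinks. Their defects stay bounded as $\varepsilon\to0$. By Theorem \ref{main}(ii), any choice of optimal W-graphs therefore gives $\lambda_m$ up to an explicit bounded factor. For completeness we also record the exact pre-factors. They come from the standard Newton polygon argument (cf.\ \cite{ABG}), which we do not claim as new. Put
\[
c_m=\sum_{g\in\cG(m)\text{ optimal}}\ \prod_{(i\to j)\in g}\kappa_{ij}.
\]

\begin{corollary}\label{cor}
Under Assumption \ref{A1}, $\Delta_1\ge\dots\ge\Delta_{n-1}$. Let $\{a,\dots,b\}$ be a maximal set of indices on which $\Delta_m$ has a constant value $\Delta$. As $\varepsilon\to0$, the numbers $e^{\Delta/\varepsilon}z_a,\dots,e^{\Delta/\varepsilon}z_b$ converge, as a multiset, to the roots of
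\[
\sum_{j=a}^{b+1}c_j(-s)^{j-a},
\]
and these roots have positive real parts. If $a=b=m$, then $\lambda_m=(c_m/c_{m+1})e^{-\Delta_m/\varepsilon}(1+o(1))$.
\end{corollary}

\begin{proof}
We have $F_j=c_je^{-V_j/\varepsilon}(1+o(1))$. The ratios $r_j$ are nondecreasing by Lemma \ref{lc}, so the $\Delta_j$ are nonincreasing. Hence $V_j+j\Delta$ is minimal exactly for $a\le j\le b+1$. By \eqref{mtt},
\[
e^{(V_a+a\Delta)/\varepsilon}\det(-se^{-\Delta/\varepsilon}I-L)\longrightarrow\sum_{j=a}^{b+1}c_j(-s)^j
\]
locally uniformly in $s$. Hurwitz's theorem yields $b-a+1$ eigenvalues with the stated asymptotics. As $\Delta$ runs over its values, these groups account for all $n-1$ nonzero eigenvalues.

By Theorem \ref{main}(ii), $e^{\Delta/\varepsilon}\lambda_a$ is bounded away from zero. The $a-1$ eigenvalues of smaller order must therefore be $z_1,\dots,z_{a-1}$. The same argument for the next group, if there is one, shows that the present group is $z_a,\dots,z_b$. The lower bound on $\lambda_a$ also shows that the limits have positive real parts.
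\end{proof}

\section{Illustrative examples}\label{sec:ex}

The first two examples show that, for any given positive value of $H(g)+H(g')$, the error can approach this value with either sign.

\begin{example}
Join a center $0$ to leaves $1,\dots,d$ by rates $L_{0j}=a_j\le a_1=1$ and $L_{j0}=t$. Put $a=\sum_j a_j$. The largest eigenvalue of $-L$ is $a+t$. Let $m=n-1$ and $g=\{0\to1\}$, and let $g'$ have no arcs. Then $\Pi(g)=\Pi(g')=1$, $H(g)=\log(a+dt)$, and $H(g')=0$. As $t\to0$, both sides of \eqref{sharp} tend to $\log a$, which can be any nonnegative number.
\end{example}

\begin{example}
Take a directed cycle $1\to2\to\dots\to d\to1$ with rates $q_j\ge q_1=1$, and add an arc of rate $t$ from $1$ to an absorbing state $0$. Let $g$ be the only W-graph with one sink, and let $g'=g\setminus\{1\to0\}$. Then $H(g)=0$, and $H(g')\to\log\sum_jq_j^{-1}$ as $t\to0$. This limit can be any positive number. Since $1/r_1=\sum_j1/z_j$ and only $z_1$ tends to zero,
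\[
\lambda_1\sim r_1=e^{-H(g')}\,\Pi(g)/\Pi(g').
\]
\end{example}

\begin{remark}\label{rev}
For an irreducible reversible chain, $-L$ is diagonally similar to a symmetric matrix. Cauchy's interlacing theorem and \eqref{mtt} give $\Pi(g)\le\lambda_m\cdots\lambda_{n-1}\le F_m$ for $g\in\cG(m)$, and hence
\[
-H(g')\le\log\lambda_m-\log\frac{\Pi(g)}{\Pi(g')}\le H(g).
\]
Both of these inequalities fail without reversibility. The directed $3$-cycle with rates $4,1,1$ has $z_1=z_2=3$ and $(F_1,F_2,F_3)=(9,6,1)$, and the maximal weights of its W-graphs are $4,4,1$. The inequalities above would give $\lambda_1\le9/4$ and $\lambda_2\ge4$.
\end{remark}

\section{Conclusion}\label{sec:concl}

The accuracy of the W-graph formula for $\lambda_m$ is controlled by the defects of the two W-graphs that appear in it. No information about the size of the network, the form of the rates, or reversibility is needed. The bound is optimal for small defects, and optimal up to an additive constant in general. We have not tried to optimize the numbers $1/6$ and $19$, and we do not claim that the coefficients $2$ in \eqref{sinkbound} are best possible. Whether \eqref{sharp} holds with no restriction on the defects remains open.

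\begin{appendices}

\section{Auxiliary lemmas}\label{appA}

We fix some notation for all three appendices.
\begin{itemize}
\item $A=-L$, and $X_t$ is the Markov chain. We write $R+j$ for $R\cup\{j\}$ and $R-i$ for $R\setminus\{i\}$.
\item $P_R(s)=\det(sI+A_{\cS\setminus R})$ and $P=P_\emptyset$. By \eqref{mtt}, $P_R(s)=\sum_{T\supseteq R}F(T)s^{|T|-|R|}$.
\item $F_0=F_{n+1}=0$, $r_0=\sigma_0=0$, $r_n=\sigma_n=\infty$, and $\eta_k=F_{k-1}F_{k+1}/F_k^2=r_{k-1}/r_k$.
\item For $s>0$, the matrix $K(s)=s(sI+A)^{-1}$ is stochastic. We put
\[
N(s)=\tr K(s)=s(\log P)'(s),\qquad Q(s)=\tr K(s)^2=-s^2(\log P)''(s).
\]
\item With a set $R$ such that $F(R)>0$ we associate the numbers
\begin{equation}\label{uvm}
u=\max_{i\in R}\frac{F(R-i)}{F(R)},\qquad v=\sum_{j\notin R}\frac{F(R+j)}{F(R)},\qquad
\mu=\max_{i\in R}\sum_{j\notin R}\frac{F(R-i+j)}{F(R)} .
\end{equation}
\end{itemize}
Suppose that $s\ge0$ and $G=(sI+A_\alpha)^{-1}$ exists. Then $G_{ij}$ is the mean time spent at $j$ by the chain started at $i$, killed at rate $s$ and upon leaving $\alpha$. Therefore
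\begin{equation}\label{green}
0\le G_{ij}\le G_{jj},\quad\text{and $G_{jj}$ does not decrease when $\alpha$ is enlarged.}
\end{equation}

The first lemma sharpens log-concavity. The grouping of terms in its proof is that of Holtz \cite{Holtz}, who builds on \cite{JJP}. Her inequalities yield the weaker bound $\eta_k\le 1-(F(R)/F_k)^2$.

\begin{lemma}\label{lc}
If $|R|=k\ge1$, then $\eta_k\le1-F(R)/F_k$. In particular, $r_1\le\dots\le r_{n-1}$.
\end{lemma}

\begin{proof}
Let $l=n-k$ and $\alpha_0=\cS\setminus R$. Let $e_l$ be the sum of the principal minors of order $l$ of $M=A+sI$, where $s>0$. Letting $s\to0$, we see that it suffices to prove
\begin{equation}\label{lc1}
e_l^2-e_{l-1}e_{l+1}\ge\det M_{\alpha_0}\sum_{|\beta|=l}\det M_\beta .
\end{equation}
Expand the left side into products $\det M_\alpha\det M_\beta$, and group them according to $C=\alpha\cap\beta$ and $D=\alpha\triangle\beta$. Fix a group and write $|D|=2j$. Let $B$ be the $D\times D$ block of the Schur complement of $M_C$ in $M$. Then $\det M_{C\cup Y}=\det M_C\det B_Y$ for $Y\subseteq D$. The contribution of the group is $(\det M_C)^2$ times the coefficient of $t^j$ minus the coefficient of $t^{j-1}$ in
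\[
\Phi(t)=\sum_{Y\subseteq D}t^{|Y|}\det B_Y\det B_{D\setminus Y}.
\]

Nonpositive off-diagonal entries and positive row sums are inherited by Schur complements and principal submatrices. So $-B$ extends to a generator on $D\cup\{\partial\}$, where $\partial$ is absorbing. Expand both minors by \eqref{mtt}. A pair of forests amounts to a choice $\varphi$ of one outgoing arc at every vertex of $D$ such that no cycle lies entirely in $Y$ or entirely in $D\setminus Y$. Summing over $Y$ first, we get
\[
\Phi(t)=\sum_\varphi\Pi(\varphi)\,\Phi_\varphi(t),\qquad \Phi_\varphi(t)=(1+t)^{d_0}\prod_{i\ge1}\big((1+t)^{d_i}-1-t^{d_i}\big).
\]
Here $\varphi$ runs over all choices of arcs, $\Pi(\varphi)$ is the product of their rates, $d_1,d_2,\ldots\ge2$ are the lengths of the cycles of $\varphi$, and $d_0$ is the number of other vertices.

The factor of a cycle of length $d$ equals $t^{\lfloor d/2\rfloor}(1+t)^{d\bmod2}$ plus a polynomial whose coefficients are nonnegative, unimodal, and symmetric about $d/2$. Products of nonnegative symmetric unimodal polynomials are again of this kind \cite[Proposition 1]{Stan}. Thus, for some $a\ge0$, $\Phi_\varphi$ is the sum of $t^{j-a}(1+t)^{2a}$ and such a polynomial centered at $j$. Its coefficient of $t^j$ therefore exceeds its coefficient of $t^{j-1}$ by at least $1$.

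It follows that the group contributes at least
\[
(\det M_C)^2\sum_\varphi\Pi(\varphi)\ge\det M_{C\cup Y}\det M_{C\cup(D\setminus Y)}\qquad\text{for every }Y\subseteq D.
\]
The pairs $(\alpha_0,\beta)$ with different $\beta$ belong to different groups, and \eqref{lc1} follows.
\end{proof}

The next lemma is a local form of Hutchinson's criterion \cite{Hut}.

\begin{lemma}\label{sep}
If $1\le k\le n$ and $\eta_k<1/4$, then $\sigma_{k-1}\le2r_{k-1}$ and $\sigma_k\ge r_k/2$.
\end{lemma}

\begin{proof}
Let $2r_{k-1}<\rho<r_k/2$ and $s=\rho e^{\ii\theta}$. Then
\[
\re\frac{P(s)}{F_ks^k}=\frac{a_0}2+\sum_{j\ge1}a_j\cos j\theta,\qquad a_j=\frac{F_{k+j}\rho^j+F_{k-j}\rho^{-j}}{F_k},
\]
where $F_i=0$ for $i\notin[1,n]$. By Lemma \ref{lc}, $a_{j+1}\le a_j/2$ for all $j$, strictly for $j=0$. Summing by parts twice turns the cosine sum into a combination of Fej\'er kernels:
\[
\frac12\sum_{j\ge0}(a_j-2a_{j+1}+a_{j+2})\,\big|1+e^{\ii\theta}+\dots+e^{\ii j\theta}\big|^2>0 .
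\]
By the argument principle, $P$ has exactly $k$ zeros in $|s|<\rho$, including the one at the origin. This holds for every such $\rho$.
\end{proof}

The third lemma bounds imaginary parts without reference to $n$.

\begin{lemma}\label{osc}
Let $F(R)>0$, and let $z=x+\ii y$ be an eigenvalue of $A$ with $xv\le1/2$. Then
\[
y^2\le2x(1+2\mu)\big(u+\mu|y|/\pi+2\mu x\big).
\]
\end{lemma}

\begin{proof}
We may assume $y>0$. Let $\tau$ be the hitting time of $R$, and let $G=(A_{\cS\setminus R})^{-1}$. By Cramer's rule, $G_{jj}=F(R+j)/F(R)$. So \eqref{green} gives $\E_i\tau=\sum_jG_{ij}\le v$ for $i\notin R$. Kac's moment formula gives $\E_i\tau^k/k!=(G^k\mathbf 1)_i\le v^{k-1}\E_i\tau$, and hence
\begin{equation}\label{kac}
\E_i(e^{x\tau}-1)\le2x\,\E_i\tau\qquad(i\in\cS).
\end{equation}
Let $Af=zf$ with $f\neq0$. The process $e^{zt}f(X_t)$ is a martingale, and \eqref{kac} justifies optional stopping: $f(i)=\E_i[e^{z\tau}f(X_\tau)]$. In particular, $f$ is not identically zero on $R$. Normalize it so that $f(a)=1=\max_R|f|$ for some $a\in R$.

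Consider the measure $\nu=\sum_{i\ne a}L_{ai}\PP_i$ on paths. We claim that
\begin{equation}\label{exc}
\nu(X_\tau\ne a)\le u,\qquad\int\tau\,d\nu\le\mu .
\end{equation}
The first quantity equals $A_{aa}-\sum_{i,j\notin R}L_{ai}G_{ij}L_{ja}$. This is a Schur complement, equal to $F(R-a)/F(R)$. For the second, let $s>0$, $G^s=(sI+A_{\cS\setminus R})^{-1}$, and $G'=(sI+A_{(\cS\setminus R)+a})^{-1}$. Block inversion, \eqref{green}, and Cramer's rule give
\[
\sum_{i\notin R}L_{ai}G^s_{ij}=\frac{G'_{aj}}{G'_{aa}}\le\frac{G'_{jj}}{G'_{aa}}=\frac{P_{R-a+j}(s)}{P_R(s)}\qquad(j\notin R).
\]
Summing over $j$ and letting $s\to0$ completes the proof of \eqref{exc}.

Put $\omega=e^{\ii y\tau}f(X_\tau)$, so that $|\omega|\le1$. The equation $(Af)(a)=z$ reads $z=\int(1-e^{x\tau}\omega)\,d\nu$. Its real and imaginary parts, together with \eqref{kac} and \eqref{exc}, give
\[
\int e^{x\tau}(1-\re\omega)\,d\nu=x+\int(e^{x\tau}-1)\,d\nu\le x(1+2\mu),\qquad y=-\int e^{x\tau}\im\omega\,d\nu .
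\]
Outside the event $E=\{X_\tau\ne a\}\cup\{\tau>\pi/y\}$ we have $\im\omega=\sin y\tau\ge0$. Moreover,
\[
\int_Ee^{x\tau}d\nu\le\nu(E)+2\mu x\le u+\mu y/\pi+2\mu x,\qquad(\im\omega)^2\le2(1-\re\omega).
\]
It remains to apply the Cauchy--Schwarz inequality to $y\le\int_Ee^{x\tau}|\im\omega|\,d\nu$.
\end{proof}

The fourth lemma is our substitute for interlacing.

\begin{lemma}\label{res}
Let $|R|=k$ and $F(R)>0$. The function $\psi(s)=\log\big(P(s)/(s^kP_R(s))\big)$ is nonnegative and nonincreasing on $(0,\infty)$, and
\[
N(s)\le k+sv,\qquad2N(s)-Q(s)\le k+2sv,\qquad s^2\psi''(s)\ge k-Q(s).
\]
Also, $s(1-K_{ii}(s))$ is nondecreasing in $s$ for every $i\in\cS$.
\end{lemma}

\begin{proof}
For $T\subset\cS$, $a\notin T$, and $\alpha=\cS\setminus(T+a)$, consider
\[
\phi(s)=\frac{P_T(s)}{P_{T+a}(s)}=s+A_{aa}-\sum_{i,j\in\alpha}L_{ai}\big[(sI+A_\alpha)^{-1}\big]_{ij}L_{ja}.
\]
The inverse matrix here is entrywise nonnegative, so $\phi'\ge1$ and $\phi''\le0$. Since $\phi>0$ on $(0,\infty)$, the function $\phi(s)-s$ is nonnegative and nondecreasing. Further, $\theta=s\phi'/\phi$ satisfies
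\[
0\le\theta\le1,\qquad-s^2(\log\phi)''\ge\theta^2 .
\]

The ratio $P/P_R$ is a product of $k$ such functions. Hence $\psi\ge0$ and $\psi'\le0$. Each factor contributes $\theta\le1$ to $N$, and at most $2\theta-\theta^2\le1$ to $2N-Q$.

The polynomial $P_R$ is a product of $n-k$ such functions, so it is log-concave. Its contribution to $N$ is $sP_R'(s)/P_R(s)\le sP_R'(0)/P_R(0)=sv$, and its contribution $Q_R$ to $Q$ is nonnegative. This proves the first two inequalities. The third follows from $s^2\psi''=k-Q+Q_R$.

Finally, $K_{ii}(s)=s/\phi(s)$ with $\phi=P/P_{\{i\}}$. Writing $\beta=\phi-s$, we have $s(1-K_{ii})=s\beta/(s+\beta)$, which is nondecreasing in both $s$ and $\beta$.
\end{proof}

The last lemma collects two standard facts; the first is the lattice form of an inequality of Johnson and Rogers \cite{JR}.

\begin{lemma}\label{uni}
Let $\xi$ have a finitely supported unimodal law on the integers, with a mode at $k$ and variance $V$. Then $(\E\xi-k)^2\le3V$ and $\PP(\xi=k)^{-2}\le1+12V$.
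\end{lemma}

\begin{proof}
The law is a mixture of uniform laws on integer intervals containing $k$. Let $d$ be the random number of points in the interval. Then $V\ge\E(d^2-1)/12$, $|\E\xi-k|\le\E(d-1)/2$, and $\PP(\xi=k)=\E(1/d)$. Both claims follow from Jensen's inequality.
\end{proof}

\section{Proof of Theorem \ref{sinks}}\label{appB}

Multiplying $L$ by a positive constant changes neither the defects nor $\lambda_m/r_m$. We may therefore assume that $r_m=1$, that is, $F_m=F_{m+1}$. Put $p=e^{-h(R)}$ and $p'=e^{-h(R')}$. The proof has three steps.
\begin{enumerate}[{\bf Step 1:}]
\item If $p,p'\ge e^{-1/6}$, then $z_m$ is real and simple, and $p^2\le\lambda_m\le(p')^{-2}$.
\item In all cases, $\lambda_m\le\sigma_m\le48e^4(p')^{-2}$.
\item In all cases, $\lambda_m\ge10^{-3}\,360^{-2}p^2$.
\end{enumerate}
These imply the theorem, because $48e^4<e^8$ and $10^3\cdot360^2<e^{19}$.

In Steps 2 and 3 we use the random set $\cR\subseteq\cS$ with law $\PP(\cR=T)=F(T)/P(1)$. Its size has mean $N(1)$ and variance $V=N(1)-Q(1)$. By Lemma \ref{lc}, the size is unimodal with modes $m$ and $m+1$. Lemma \ref{uni} gives
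\begin{equation}\label{Z}
\big(N(1)-m-1\big)^2\le3V,\qquad Z^2\le1+12V,\qquad\text{where }Z=P(1)/F_m .
\end{equation}

\subsection*{Step 1: Small defects}

By Lemma \ref{lc}, $\eta_m\le1-p<2/13$ and $\eta_{m+1}\le1-p'<2/13$. Since $r_{m-1}=\eta_m$ and $r_{m+1}=1/\eta_{m+1}$, Lemma \ref{sep} with $k=m$ and $k=m+1$ gives
\begin{equation}\label{annulus}
\sigma_{m-1}<\tfrac12\le\sigma_m\le2,\qquad\sigma_{m+1}>\tfrac{13}4 .
\end{equation}
Only one eigenvalue, counted with multiplicity, has modulus $t=\sigma_m$. Hence $t$ itself is a simple eigenvalue of $A$.

The terms $T_j=F_jt^j$ are nondecreasing for $j\le m$ and nonincreasing for $j\ge m+1$. Their alternating sum is $P(-t)=0$. Bounding each of the two alternating tails between zero and its largest term, we obtain
\[
-T_{m+2}\le T_m-T_{m+1}\le T_{m-1}.
\]
Equivalently,
\[
t(1-t)\le\eta_m,\qquad t^{-1}(1-t^{-1})\le\eta_{m+1}.
\]
Since $p^2(1+p)\ge1$, we have $\eta_m\le1-p\le p^2(1-p^2)$. The function $s(1-s)$ is strictly decreasing on $[1/2,\infty)$, and this interval contains $t$ and $p^2$. So $t\ge p^2$. In the same way, $1/t\ge(p')^2$.

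It remains to show that $t$ is also the $m$th eigenvalue in the order of real parts. The numbers \eqref{uvm} for the set $R'$ satisfy
\[
u\le1/p'<1.19,\qquad\mu\le1/p'-1<0.19,\qquad v\le\eta_{m+1}/p'\le1/p'-1<0.19 .
\]
Let $z=x+\ii y$ be an eigenvalue with $x\le t$. Then $x\le e^{1/3}<1.4$, and Lemma \ref{osc} gives $y^2\le6.7+0.24|y|$. Thus $|y|<2.8$ and $|z|<13/4$. By \eqref{annulus}, all eigenvalues of modulus greater than $t$ have real parts greater than $t$. The $m-1$ nonzero eigenvalues of smaller modulus have real parts less than $t$. Hence $z_m=t$.

\subsection*{Step 2: The upper bound}

Apply Lemma \ref{res} to $R'$, so that $k=m+1$ and $v,\psi$ refer to $R'$. By that lemma and \eqref{Z},
\[
V=\big(2N(1)-Q(1)\big)-N(1)\le m+1-N(1)+2v\le\sqrt{3V}+2v .
\]
Since $\sqrt{3V}\le(V+3)/2$, we get $V\le3+4v$ and $Z^2\le48(1+v)$. Also, $P_{R'}(1)\ge F(R')(1+v)$. Therefore
\begin{equation}\label{psi1}
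e^{2\psi(1)}\le\frac{Z^2}{(p')^2(1+v)^2}\le\frac{48}{(p')^2(1+v)} .
\end{equation}

Let $0<s\le\sigma_m$ and $\theta=s/\sigma_m$. The eigenvalues of $K(s)$ are $w=s/(s+z)$, where $z$ runs over the eigenvalues of $A$. They satisfy $0\le\re w\le1$ and $\re(w^2)\le(\re w)^2$. Thus $\re(w^2-\theta w)\le1-\theta$ in all cases. If $|z|\ge\sigma_m$, then $|w|\le\theta$, and so $\re(w^2-\theta w)\le0$. At most $m$ eigenvalues, including zero, have $|z|<\sigma_m$. Summing, we find
\[
Q(s)\le m(1-\theta)+\theta N(s)\le m+\theta(1+sv).
\]
By Lemma \ref{res},
\begin{equation}\label{psi2}
s^2\psi''(s)\ge1-\frac{s(1+sv)}{\sigma_m}.
\end{equation}

Put $s_*=e^{2+\psi(1)}>1$, and suppose that $\sigma_m\ge s_*(1+s_*v)$. Then \eqref{psi2} gives $s^2\psi''(s)\ge1-s/s_*$ on $[1,s_*]$. Since $\psi(s_*)\ge0$ and $\psi'(s_*)\le0$, Taylor's formula at $s_*$ yields
\[
\psi(1)\ge\int_1^{s_*}(s-1)\psi''(s)\,ds\ge\int_1^{s_*}\Big(\frac{s-1}{s^2}-\frac1{s_*}\Big)ds>\log s_*-2=\psi(1).
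\]
This is impossible. Hence $\sigma_m<s_*(1+s_*v)\le s_*^2(1+v)$, which is at most $48e^4(p')^{-2}$ by \eqref{psi1}.

\subsection*{Step 3: The lower bound}

Now let $u,v,\mu$ refer to the set $R$. Write $K=K(1)$, and put
\[
q=\max\{1,u,v,\mu\},\qquad b=\sum_{i\in R}(1-K_{ii})+\sum_{i\notin R}K_{ii},\qquad J=\lfloor12b\rfloor+1 .
\]
It suffices to prove the two inequalities
\begin{equation}\label{goal}
qJ\le360/p,\qquad\lambda_m>10^{-3}(qJ)^{-2}.
\end{equation}

\medskip\noindent{\bf (a) The first inequality.}
For $T\subseteq\cS$, Jacobi's identity for complementary minors and inclusion--exclusion give the determinantal formulas of \cite{AG}:
\[
\PP(T\subseteq\cR)=\frac{P_T(1)}{P(1)}=\det K_T,\qquad\PP(T\cap\cR=\emptyset)=\det(I-K)_T .
\]
The first ratio telescopes into diagonal entries of matrices $(I+A_\alpha)^{-1}$, one for each $i\in T$. By \eqref{green} it is at most $\prod_{i\in T}K_{ii}$. The second determinant is at most $\prod_{i\in T}(1-K_{ii})$, by \eqref{mtt} applied to the generator $K-I$.

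Let $\xi_1=|R\setminus\cR|$ and $\xi_2=|\cR\setminus R|$, so that $\E\xi_1+\E\xi_2=b$. Expanding the product and using the first bound, we get
\[
\E\,2^{-\xi_1}=\E\prod_{i\in R}\frac{1+\mathbf 1_{i\in\cR}}2\le\prod_{i\in R}\frac{1+K_{ii}}2\le e^{-\E\xi_1/2}.
\]
The second bound gives $\E\,2^{-\xi_2}\le e^{-\E\xi_2/2}$ in the same way. One of the two means is at least $b/2$, so
\[
\PP(\xi_1\le1,\ \xi_2\le1)\le2e^{-b/4}.
\]

Each of $F(R)$, $uF(R)$, $vF(R)$, and $\mu F(R)$ is a sum of $F(T)$ over distinct sets $T$ with $|R\setminus T|\le1$ and $|T\setminus R|\le1$. Hence $qF(R)\le2e^{-b/4}P(1)$, that is, $qp\le2Ze^{-b/4}$. Since $K$ has nonnegative entries,
\[
V=\tr K-\tr K^2\le\sum_iK_{ii}(1-K_{ii})\le b .
\]
Using \eqref{Z} and $J\le12(1+b)$, we conclude that
\[
pqJ\le24\sqrt{12}\,(1+b)^{3/2}e^{-b/4}\le360 ,
\]
because the middle expression is maximal at $b=5$.

\medskip
To prove the second inequality in \eqref{goal}, we suppose from now on that $\lambda_m\le10^{-3}(qJ)^{-2}$ and derive a contradiction.

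\medskip\noindent{\bf (b) The eigenvalues $z_1,\dots,z_m$ have modulus at most $1/(4q)$.}
Let $z=x+\ii y$ be an eigenvalue with $x\le\lambda_m$. By conjugation we may take $y\ge0$. Lemma \ref{osc} applies and gives
\[
y^2\le6q^2\lambda_m(2+y)\le0.006\,(2+y)J^{-2}.
\]
Thus $y\le1$. It follows that $y^2\le0.018J^{-2}$, and so $y<\pi/(13J)$. We claim that
\begin{equation}\label{claim}
y^2\le52Jx .
\end{equation}
This will give $|z|^2\le(0.052+10^{-6})q^{-2}<(4q)^{-2}$, as required.

Suppose that \eqref{claim} fails. We will show that an eigenvector, evaluated along the chain, then rotates so steadily that the chain passes through more disjoint groups of states than $b$ allows. Let $Af=zf$, normalized so that $f(a)=1=\max_\cS|f|$.

Call a state $i$ \emph{slow} if $K_{ii}\ge3/4$. For such a state, row $i$ of $K-\frac34I$ is nonnegative with sum $1/4$. Since $Kf=f/(1+z)$, this implies $|1-3z|\,|f(i)|\le|1+z|$. As $x<y^2/52$ and $y<1/4$, we obtain
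\begin{equation}\label{slow}
1-|f(i)|^2\ge\frac{8|z|^2-8x}{|1-3z|^2}\ge2y^2\qquad\text{for every slow }i .
\end{equation}

Start the chain at $a$. From $\E f(X_t)=e^{-zt}$ and $|f|\le1$ we get
\[
\E\big(1-|f(X_t)|^2\big)\le2xt,\qquad\E\big|f(X_t)-e^{-\ii yt}\big|^2\le2-2e^{-xt}\le2xt .
\]
Let $Y_t=X_{t+\tau_0}$, where $\tau_0$ is an independent exponential time of mean one. For each of the $J$ values $t=0,13,\dots,13(J-1)$ we have $x(t+1)\le y^2/4$. Hence
\[
\E\big(1-|f(Y_t)|^2\big)\le y^2/2,\qquad\E\big|f(Y_t)-e^{-\ii yt}\big|\le\sqrt{2x(t+1)}+y\le2y .
\]
Define
\[
B_t=\big\{i\in\cS:\ i\text{ is not slow and }|f(i)-e^{-\ii yt}|<4y\big\}.
\]
Markov's inequality and \eqref{slow} give $\PP(Y_t\in B_t)\ge1-\frac14-\frac12=\frac14$.

The $J$ sets $B_t$ are disjoint. Indeed, the angles $yt$ differ pairwise by at least $13y$ and by less than $\pi$, so the points $e^{-\ii yt}$ are at distance at least $26y/\pi>8y$ from each other. Moreover, \eqref{green} gives $\PP(Y_t=i)=\sum_j\PP(X_t=j)K_{ji}\le K_{ii}$. A state that is not slow has $K_{ii}\le3(1-K_{ii})$. Therefore
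\[
\frac J4\le\sum_{i\text{ not slow}}K_{ii}\le3b .
\]
This contradicts $J>12b$ and proves \eqref{claim}.

\medskip\noindent{\bf (c) The trace estimate.}
Put $s=1/(4q)$ and $\theta=\lambda_m/s\le0.004$. The eigenvalues of $I-K(s)$ are $\zeta=z/(s+z)$. By Lemma \ref{res} with $k=m$,
\begin{align}
\sum\zeta^2&=n-2N(s)+Q(s)\ge n-m-2sv\ge n-m-\tfrac12,\label{t2}\\
\sum\zeta&\le n-m+\sum_{i\in R}\big(1-K_{ii}(s)\big)\le n-m+b/s .\label{t1}
\end{align}
The last inequality uses $s\le1$ and the monotonicity of $s(1-K_{ii}(s))$.

Write $\rho=\re\zeta\in[0,1]$. Every eigenvalue satisfies
\[
\re(\zeta^2-2\theta\zeta)\le\rho^2-2\theta\rho\le1-2\theta .
\]
We show that the left side is nonpositive for the $m+1$ eigenvalues $0,z_1,\dots,z_m$. This is clear if $\rho\le\theta$. Let $\rho>\theta$. By (b) we have $|z|\le s$, which means $\rho\le1/2$. Also, $\rho-|\zeta|^2=s\re z/|s+z|^2\le\theta$. Hence
\[
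\re(\zeta^2-2\theta\zeta)=2\rho^2-|\zeta|^2-2\theta\rho\le(2\rho-1)(\rho-\theta)\le0 .
\]

Summing over all eigenvalues and using \eqref{t2} and \eqref{t1}, we obtain
\[
n-m-\tfrac12-2\theta(n-m+b/s)\le(n-m-1)(1-2\theta).
\]
The terms containing $n-m$ cancel, leaving $\theta(1+b/s)\ge1/4$. On the other hand, since $1+b\le2J$,
\[
\theta(1+b/s)\le16q^2(1+b)\lambda_m\le0.032 .
\]
This contradiction proves \eqref{goal} and completes the proof of Theorem \ref{sinks}. \qed

\section{Proof of Theorem \ref{sums}}\label{appC}

We use two properties of $P(s)/s$: its zeros have negative real parts, and its coefficients are positive and log-concave. Reversing the coefficients preserves both properties, inverts the zeros, and exchanges the two inequalities of the theorem. So it suffices to prove $r_m\le\sum_{j\le m}\sigma_j$.

Normalize $r_m=1$. We may assume $\sigma_m<1$. Write $P(s)/s^{m+1}=\sum_kf_ks^k$. By Lemma \ref{lc}, $f_{-1}=f_0=\max_kf_k$. List the nonzero eigenvalues of $A$ by increasing modulus, keeping conjugate pairs adjacent. We build $P(s)/s^{m+1}$ one real factor at a time and follow the coefficient of $s^{-1}$.

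If places $m$ and $m+1$ of the list are not occupied by a conjugate pair, start from the polynomial $\prod(s+z)$ taken over the places after $m$. If they are, start from
\[
(s+\alpha+\sigma_m^2/s)\prod(s+z),
\]
where $\alpha\ge0$ is the sum of the pair and the product runs over the places after $m+1$. Each remaining real eigenvalue $\alpha$ gives a factor $1+\alpha/s$. Each remaining pair $z,\bar z$ gives a factor $1+\alpha/s+|z|^2/s^2$ with $\alpha=2\re z$.

All coefficients are nonnegative, and these multiplications never decrease them. So every coefficient at every stage is at most $f_0$. The initial coefficient of $s^{-1}$ is zero in the first case. In the second case it is at most $\sigma_m^2$ times the initial coefficient of $s$, hence at most $\sigma_mf_0$.

Let $a_0$ and $a_1$ be the current coefficients of $1$ and $s$. A real eigenvalue raises the coefficient of $s^{-1}$ by $\alpha a_0\le\alpha f_0$. A pair raises it by $\alpha a_0+|z|^2a_1$. If $\alpha\le|z|$, this is at most $2|z|f_0$, because $|z|<1$. If $\alpha>|z|$, it is at most
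\[
\alpha(a_0+\alpha a_1)\le\alpha f_0\le2|z|f_0,
\]
because $a_0+\alpha a_1$ does not exceed the new constant coefficient. Adding all contributions gives $f_0=f_{-1}\le f_0\sum_{j\le m}\sigma_j$, as required.

For optimality, take a star whose $n-1$ leaves jump to an absorbing center at rates $\sigma_1,\dots,\sigma_{n-1}$. These rates are the nonzero eigenvalues of $A$, and $F_m$ is their elementary symmetric function of degree $n-m$. If the first $m$ rates equal $1$ and the others tend to infinity, then $r_m\to m$. If the last $n-m$ rates equal $1$ and the others tend to zero, then $r_m\to1/(n-m)$. In both cases $\sigma_m=1$. \qed

\end{appendices}

\end{document}
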